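# A Dichotomy for Tree Containment in Minor-Closed Classes of Phylogenetic Networks

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine the complexity of TREE CONTAINMENT on every minor-closed class of binary phylogenetic networks. Here, a network is viewed as an undirected graph with one extra vertex joined to its root and leaves. If the class misses some graph that can be drawn with a single crossing, then the problem is solvable in polynomial time. Otherwise, it is NP-complete. In particular, we give a linear-time algorithm for planar networks whose root and leaves lie on the outer face, and we show that one crossing, or one leaf off the outer face, makes the problem NP-complete.

## 1 Introduction

When lineages hybridize or exchange genes, their history is a network, although each single gene is still inherited along a tree [7]. A proposed network can therefore be checked against data by asking whether it contains the tree of a given gene. This is the TREE CONTAINMENT problem. It is NP-complete [11], and much of the work on it asks for which networks it can be solved efficiently.

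The answers so far are mainly of two kinds. The first relies on vertices that separate some leaf from the root. It covers tree-child networks [10] and reticulation-visible networks [5], and it led to Weller's linear-time algorithm for reticulation-visible and nearly stable networks [19]. The second relies on tree-likeness, measured by level [10], scanwidth [9] or, most generally, treewidth [8]. Planarity suggests a third kind. Moulton and Wu [13] call a network *terminal planar* if it has a planar drawing with the root and all leaves on the outer face (see also [12]). Such networks can have arbitrarily large treewidth and arbitrarily many invisible reticulations. To our knowledge, the complexity of TREE CONTAINMENT was known neither for them nor for planar networks.

In this work, we classify all classes defined by excluded minors at once. Let $N^\circ$ be the undirected graph obtained from a network $N$ by adding a vertex $t$ adjacent to the root and to all leaves. Then, $N$ is terminal planar if and only if $N^\circ$ is planar. Call a graph *single-crossing* if it can be drawn in the plane with at most one crossing. We show that TREE CONTAINMENT

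- takes linear time if $N^\circ$ is planar (Theorem 1),
- takes polynomial time if $N^\circ$ excludes a fixed single-crossing graph as a minor (Theorem 2), which includes all classes of bounded treewidth, and
- is NP-complete if $N^\circ$ is single-crossing, or if $N$ is planar with the root and all leaves but one on the outer face (Theorem 3).

Together, these results give the dichotomy (Theorem 4). The boundary comes earlier than related problems suggest. Disjoint trees of unprescribed shape can be found efficiently in planar graphs with terminals on any fixed number of faces [17]. For counting perfect matchings, the corresponding dichotomy of Thilikos and Wiederrecht [18] has all fixed surfaces on its tractable side.

Our algorithms build on three earlier ideas: routing along a face boundary, as for disjoint paths in a disc [15]; shrinking a lowest piece of the network, as in [5, 19]; and replacing the parts behind small separators by planar gadgets, as for flows [2] and matchings [3].

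**Preliminaries.** A *network* is a directed acyclic graph (DAG) with a single source $\rho$, its *root*, which has outdegree one. Its sinks, the *leaves*, have indegree one and distinct labels. All other vertices are *inner* and have degree three. The root and the leaves are the *terminals*. An inner vertex of indegree two is a *reticulation*, and a network without reticulations is a *tree*. A network $N$ *displays* a tree $T$ if it contains a subdivision of $T$ with the same root and the same labeled leaves.

TREE CONTAINMENT (TC)

**Input:** a network $N$ and a tree $T$ with the same leaf labels
**Question:** Does $N$ display $T$?

**Instances and Labelings.** Fix $T$. A *cluster* is the set of leaves below a vertex of $T$. Any two clusters are disjoint or nested, and we speak of children, parents and siblings of clusters as in $T$. A *cherry* is a pair of sibling leaves.

**Definition 1.** *An* instance *is a DAG $M$ of maximum degree three, possibly with parallel arcs, with a designated root (a source of degree one) and designated leaves (sinks of degree one). The root carries a cluster $C$, and the leaves carry clusters that partition $C$. Let $T_M$ be the part of $T$ below $C$, with a root on top and with each leaf cluster collapsed to a leaf. We call $M$* positive *if it displays $T_M$.*

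Other sources and sinks are allowed. They count as inner vertices and are called *dead ends*. We *clean* an instance by repeatedly deleting dead ends, and we reject if a terminal loses its arc. In a clean instance, every vertex lies on a path from the root to a leaf.

A *labeling* of $M$ gives each arc a cluster or $\varnothing$, subject to two conditions. The arc at a terminal gets the cluster of that terminal. At each inner vertex, at most one entering arc has a nonempty label, and the labels of the leaving arcs are disjoint and have the same union as those of the entering arcs.

**Observation 1.** *An instance is positive if and only if it has a labeling.*

*Proof.* Given a subdivision, label each of its arcs by the union of the leaf clusters below it, and label all other arcs by $\varnothing$. Conversely, the arcs with nonempty labels form a tree that starts at the root and ends in the leaves. Wherever it branches, a cluster is split into two clusters, which must be its children. □

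**Tools.** We use four published results. A *clique-sum of order $k$* identifies a $k$-clique of one graph with a $k$-clique of another and possibly deletes some edges of that clique.

**Fact 1** ([16]). *For each single-crossing graph $H$, there is a constant $c_H\ge 4$ such that each $H$-minor-free graph can be built by clique-sums of order at most three from planar graphs and graphs of treewidth at most $c_H$.*

**Fact 2** ([8]). *TC can be solved in $2^{O(k^2)}\cdot|N|$ time on networks of treewidth $k$.*

Fact 2 extends to instances by cleaning them, suppressing vertices of degree two and discarding parallel arcs.

**Fact 3** ([4, Chapter 4]). *Let a plane DAG have a single source and a single sink, joined by an arc. Then, each face is bounded by two internally disjoint directed paths with a common start and a common end.*

**Fact 4** ([1]). *Satisfiability is NP-complete for CNF formulas given with a crossing-free drawing of the following kind. Variables are disjoint segments of the $x$-axis. Each clause is a horizontal segment, joined to its at most three variables by vertical segments. Clauses above the axis have only positive literals, and clauses below it have only negative literals.*

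## 2 Terminal Planar Tree Containment

Let $M$ be a clean instance and fix a planar drawing of $M^\circ$. After directing all edges at $t$ towards $t$, Fact 3 applies. Suppose that leaves $x$ and $y$ are consecutive in the cyclic order of the terminals around $t$. Then, the face between them is bounded by two directed paths from some vertex $v$ to $t$, one through $x$ and one through $y$. The union of these paths, without $t$, is the *wedge* of $x$ and $y$, and $v$ is its *top*.

**Lemma 1.** *Let $M$ be positive and let $xy$ be a cherry of $T_M$. Then, $x$ and $y$ are consecutive, and some subdivision of $T_M$ in $M$ contains their wedge.*

*Proof.* Take any subdivision $S$ of $T_M$ in $M$, and let $u$ be the vertex representing the parent of $x$ and $y$. The $u$-$x$-path and the $u$-$y$-path of $S$ form a cycle $\Gamma$ with $t$. Let $\Delta$ be the closed region bounded by $\Gamma$ that does not contain the root.

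The graph $S-V(\Gamma)$ is connected and contains all other terminals, so it lies outside $\Delta$. Hence, no edge at $t$ enters the interior of $\Delta$. Thus, $x$ and $y$ are consecutive and their wedge $W$ lies in $\Delta$.

A directed path from the root to the top $v$ of $W$ meets $\Gamma$. Let $w$ be its last vertex on $\Gamma$. Following $\Gamma$ from $u$ down to $w$, and then this path from $w$ to $v$, gives a directed $u$-$v$-path $P$ in $\Delta$. By acyclicity, $P$ meets $W$ only in $v$. Since the rest of $S$ meets $\Delta$ only in $u$, we can replace the two paths below $u$ by $P\cup W$. □

(CP 1) Let $xy$ be a cherry of $T_M$. If $x$ and $y$ are not consecutive, reject. Otherwise, delete all vertices of their wedge except its top $v$, turn $v$ into a leaf carrying the union of the clusters of $x$ and $y$, and clean the instance.

*Proof of correctness of (CP 1).* By Lemma 1, a positive instance stays positive. Conversely, adding the wedge to a subdivision in the reduced instance gives a subdivision in $M$. □

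The new edge $vt$ can be drawn through the face between $x$ and $y$, so (CP 1) can be repeated. We accept when a single leaf remains. A planar drawing can be found in linear time [6], and we store it as doubly linked cyclic lists of edges. Walking around a wedge and cleaning both take time proportional to the number of deleted vertices. A list of the cherries can be updated in constant time per step. This proves the following.

**Theorem 1.** *TC can be solved in $O(|N|)$ time on terminal planar networks. Moreover, every instance $M$ with $M^\circ$ planar can be decided in polynomial time.*

## 3 Tree Containment in Networks Excluding a Single-Crossing Minor

In this section, $H$ is a single-crossing graph and $N^\circ$ is $H$-minor-free. We repeatedly evaluate a minimal piece of $N$ that is attached by two arcs. Once the previously evaluated pieces inside it are shrunk, this piece will be terminal planar or have small treewidth. The reason is the following consequence of Fact 1.

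**Lemma 2.** *Let $K$ be a non-planar $H$-minor-free graph of treewidth greater than $c_H$. Then, $V(K)$ has a partition $(Q,S,R)$ with $|S|\le3$, with $|Q|,|R|\ge2$, and with no edge between $Q$ and $R$.*

*Proof.* Build $K$ as in Fact 1. If deleting a triangle disconnects a planar summand, split the summand into a clique-sum along this triangle. We may thus assume that each triangle of a planar summand bounds a face. Clique-sums do not increase the maximum treewidth, so some summand $P$ has treewidth greater than $c_H$. It is planar and has at least six vertices.

The neighbors of each component of $K-V(P)$ form a clique of size at most three in $P$. Suppose that all these components are single vertices and that no two of them are adjacent to the same triangle. Then, those of degree three can be drawn in distinct faces of $P$, and the others alongside edges or vertices of $P$. This would make $K$ planar.

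Hence, some union $Q$ of one or two components has at least two vertices and a neighborhood $S$ of size at most three. The remaining set $R$ contains $V(P)\setminus S$. □

**Network Decomposition.** We first apply the following two rules exhaustively, in this order. The first one is standard [10].

(EC 1) Let $e$ be an arc between inner vertices whose removal disconnects the underlying graph of $N$, and let $C$ be the union of the leaf clusters below $e$. If $C$ is not a cluster, reject. Otherwise, cut $e$, making its upper half end in a new leaf and its lower half start at a new root, both carrying $C$. Solve the two instances separately.

(EC 2) Let $Z$ be a set of at least two inner vertices such that at most three arcs have exactly one end in $Z$. Contract $Z$ to a single vertex.

*Proof of correctness of (EC 1) and (EC 2).* Every labeling gives $e$ the label $C$, which justifies (EC 1).

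In (EC 2), each component of $N[Z]$ has an entering and a leaving arc, so $N[Z]$ is connected. Only one arc enters $Z$ or only one arc leaves it. Hence, each entering arc reaches each leaving arc inside $Z$, and the contraction creates no directed cycle. A subdivision of a tree uses at most one entering arc, as two would lead to the same leaving arc. So it remains a subdivision after the contraction. Conversely, a subdivision in the contracted instance can be routed through $Z$ along a path or a fork. □

Both rules replace $N^\circ$ by minors of it and can be applied in polynomial time. Instances with at most one inner vertex are decided directly. From now on, let $N$ be one of the remaining instances, let $B$ be its set of inner vertices, and let $\rho'$ be the child of its root. The underlying graph of $N[B]$ is 2-edge-connected.

**Definition 2.** *A* side *is a set $Z\subseteq B\setminus\{\rho'\}$ that is joined to $B\setminus Z$ by exactly two arcs $\alpha$ and $\beta$, its* links. *We name them so that $\alpha$ enters $Z$. The side is* closed *if $\beta$ also enters $Z$, and* open *otherwise. The* leaves of $Z$ *are those with a parent in $Z$, and $Y(Z)$ is the union of their clusters. The* table *$\tau(Z)$ is the set of pairs of labels on $(\alpha,\beta)$ that extend to all arcs at $Z$ so that the conditions of a labeling hold at $Z$ and its leaves.*

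By 2-edge-connectivity, both $Z$ and $B\setminus Z$ induce connected graphs. By (EC 2), each side with at least two vertices has a leaf. All sides can be listed by trying all pairs of arcs. Note that $B\setminus\{\rho'\}$ is a closed side, and that $N$ is positive if and only if its table is nonempty.

The algorithm maintains a partition of $B\setminus\{\rho'\}$ into *blocks*, which are initially single vertices. While there are at least two blocks, it takes an inclusion-minimal side $Z$ that is a union of at least two blocks. It rejects if $\tau(Z)=\varnothing$. Otherwise, it computes a *gadget* for $Z$, defined below, and makes $Z$ a single *merged* block. It accepts when one block remains.

For the chosen side $Z$, let $K_Z$ be the minor of $N^\circ$ obtained as follows. Contract each block in $Z$ to a vertex, contract $B\setminus Z$ to a vertex $z_0$, and contract all terminals into $t$. Keep only one of any parallel edges at $t$.

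**Lemma 3.** *The graph $K_Z$ is planar or has treewidth at most $c_H+1$.*

*Proof.* Suppose not. Each vertex other than $t$ has degree at most three, counting parallel edges. The vertex $z_0$ and all merged blocks are adjacent to $t$, so $t$ has at least two neighbors. The graph $K_Z-t$ is 2-edge-connected. Moreover,

$(\ast)$ $K_Z-t$ has no edge cut of size at most two with at least two vertices in each part.

Indeed, the part avoiding $z_0$ would give a side that contradicts the minimality of $Z$.

Take $(Q,S,R)$ from Lemma 2. If $t$ has only two neighbors, we can also ensure that $Q$ and $R$ each contain two vertices other than $t$. To this end, apply Lemma 2 to the minor in which $t$ is replaced by an edge between its neighbors. Then add $t$ to $Q$ if it has a neighbor there, and to $R$ otherwise.

By symmetry, assume $t\notin Q$. Let $Q'$ consist of $Q$ and all vertices of $S\setminus\{t\}$ with at least two edges to $Q$. Let $R'$ be the rest of $K_Z-t$. Each vertex of $S\setminus\{t\}$ has at most one edge to $Q$ if it is not in $Q'$, and at most one edge leaving $Q'$ if it is in $Q'$. If $t\in S$, then at most two edges join $Q'$ to $R'\supseteq R$, contradicting $(\ast)$.

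Thus, $t\in R$ and at most three edges leave $Q'$. If none of them ends in $t$, then $Q'$ consists of vertices of $N$, and (EC 2) applies to it, a contradiction. Otherwise, since $R'\ne\varnothing$, exactly two of them end in $R'$ and exactly one ends in $t$. Then $|R'|\ge2$, either because $t$ has two further neighbors or by our choice of the partition. This contradicts $(\ast)$. □

**Gadgets.** Let $Z$ be a side with at least two vertices and write $Y:=Y(Z)$. The conditions of a labeling leave few candidates for $\tau(Z)$.

If $Z$ is open, the label of $\alpha$ is the disjoint union of $Y$ and the label of $\beta$. The candidates are $(Y,\varnothing)$, if $Y$ is a cluster, and at most one pair $(C,C')$ of clusters with $C=Y\sqcup C'$. Here, $C$ must be the parent of $Y$ if $Y$ is a cluster, and the smallest cluster containing $Y$ otherwise.

If $Z$ is closed, the labels of the links are disjoint with union $Y$. The candidates are $(Y,\varnothing)$ and $(\varnothing,Y)$, if $Y$ is a cluster, and $(Y_1,Y_2)$ and $(Y_2,Y_1)$, if $Y$ has a partition into two clusters $Y_1,Y_2$. Such a partition is unique. Its parts are the children of $Y$ if $Y$ is a cluster, and the maximal clusters inside $Y$ otherwise.

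For clusters $C\supseteq C'$, let $C=C_0\supset\dots\supset C_k=C'$ be all clusters between them. The *chain* from $C$ to $C'$ is a directed path on $k$ vertices whose $i$-th vertex has a leaf child carrying $C_{i-1}\setminus C_i$. If $\tau(Z)\neq\varnothing$, the *gadget* that replaces $Z$ and its leaves is given by the first applicable case.

1. $Z$ is open and $(C,C')\in\tau(Z)$. The chain from $C$ to $C'$ leads from $\alpha$ to $\beta$.
2. $Z$ is open. The link $\alpha$ ends in a leaf $Y$, and $\beta$ starts at a dead end.
3. $\tau(Z)$ contains $(Y,\varnothing)$ or $(\varnothing,Y)$. Each link that carries $Y$ in such a pair enters a common vertex, whose child is a leaf $Y$. A remaining link ends in a dead end.
4. $Y$ is a cluster or $|\tau(Z)|=1$. The links end in leaves $Y_1$ and $Y_2$. The order is arbitrary if $Y$ is a cluster, and is given by $\tau(Z)$ otherwise.
5. Otherwise, the gadget is a *switch*. The links end in two vertices, each of which is a parent of the same two reticulations. These have the leaves $Y_1$ and $Y_2$ as their respective children.

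**Lemma 4.** *Let $M$ be an instance containing $Z$, its leaves and its links. Replacing $Z$ by its gadget does not change whether $M$ is positive.*

*Proof.* Only in case 1 does the gadget have a path between the links. Then $Z$ has one too, so no directed cycle arises.

In case 1, both $Z$ and the chain have $(C,C')$ in their table. If $Y$ is a cluster, then it is the sibling of $C'$, and removing the elements of $C'$ from all labels shows that both tables also contain $(Y,\varnothing)$. So the tables agree. They also agree in cases 2 and 5, and in case 4 if $Y$ is not a cluster.

It remains to treat a closed side for which $Y$ is a cluster. Suppose that a labeling, before or after the replacement, has $Y_1$ and $Y_2$ on the links. These clusters are siblings. So the links end two paths that carry $Y_1$ and $Y_2$ and start at a common vertex whose entering label is $Y$. As no link leaves $Z$, both paths run outside it. By relabeling them, we can put any of the four candidate pairs on the links while respecting all conditions outside $Z$.

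In case 3, the table of the gadget is $\tau(Z)\cap\{(Y,\varnothing),(\varnothing,Y)\}$, which is nonempty. In case 4, both tables are nonempty subsets of $\{(Y_1,Y_2),(Y_2,Y_1)\}$. In either case, the relabeling transfers labelings in both directions. □

**Lemma 5.** *For the side $Z$ chosen by the algorithm, we can decide whether $\tau(Z)=\varnothing$, and otherwise find the gadget of $Z$, in $2^{O(c_H^2)}\cdot|N|^{O(1)}$ time.*

*Proof.* We test candidate pairs by attaching a *cap* to the outer ends of the links, which turns $Z$ and its leaves into an instance.

- To test $(C,C')$, let $\alpha$ start at a root $C$ and let $\beta$ end in a leaf $C'$.
- To test $(Y,\varnothing)$ or $(\varnothing,Y)$, let the link that should carry $Y$ start at a root $Y$, and attach the other link to a dead end.
- To test $(Y_1,Y_2)$, let $D$ be the smallest cluster containing $Y$, with children $D_1\supseteq Y_1$ and $D_2\supseteq Y_2$. Below a root $D$, put a vertex with two leaving arcs. One leads through the chain from $D_1$ to $Y_1$ into $\alpha$, the other through the chain from $D_2$ to $Y_2$ into $\beta$. Test $(Y_2,Y_1)$ symmetrically.

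In the first two cases, the instance is positive exactly if the pair is in $\tau(Z)$. The same holds in the third case if $Y$ is not a cluster. Indeed, some chain is then nonempty, and its last leaf carries the sibling of $Y_i$, which forces the label $Y_i$ on the following link. If $Y$ is a cluster, both chains are empty and the third cap tests whether $\tau(Z)\ne\varnothing$. Thus, at most three tests determine the gadget.

To run a test, we replace all merged blocks inside $Z$ by their gadgets, using Lemma 4. The resulting instance $M$ arises from $K_Z-t$ by substituting gadgets and the cap for vertices and restoring the leaves of the other vertices. Each substituted piece is a forest or a switch and is attached by two arcs. Hence, if $K_Z$ is not planar, $M$ has treewidth $O(c_H)$ by Lemma 3, and Fact 2 decides it.

Suppose that $K_Z$ is planar. Replace each switch by two leaves, one at each link, leaving open which of them carries $Y_1$ and which carries $Y_2$. Call the result $M'$. Then, $M$ is positive if and only if some assignment of these clusters makes $M'$ positive.

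Every substituted piece can now be drawn in a small disc with its links and terminals on the boundary, such that the links do not separate the terminals. The vertex it replaces is adjacent to $t$. We therefore get a planar drawing of $M'^\circ$ in which the two leaves of each switch are consecutive. Order the leaves linearly around $t$, starting after the root. If an assignment is positive, planarity of the displayed tree implies that the leaves inside any cluster of $T_{M'}$ form an interval of this order.

Consider a switch. Its clusters are not siblings, so one of them, say $Y_1$, has a parent $P$ that is disjoint from $Y_2$. Choose a leaf cluster $L\subseteq P\setminus Y_1$. Whether $L$ lies before or after this switch does not depend on the assignment. Since $P$ must form an interval, $Y_1$ must be carried by the leaf of the switch that is closer to $L$. Hence, only one assignment can be positive. We compute it and apply Theorem 1. □

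There are fewer than $|N|$ merges in total, so Lemma 5 gives the following.

**Theorem 2.** *Let $H$ be a single-crossing graph. Then, TC can be solved in $2^{O(c_H^2)}\cdot|N|^{O(1)}$ time on networks $N$ for which $N^\circ$ is $H$-minor-free. The degree of the polynomial does not depend on $H$.*

The algorithm need not know $H$, and it is correct on all networks. Since each $K_Z$ is a minor of $N^\circ$, it also meets the bound of Fact 2 up to a polynomial factor.

## 4 Hardness with a Single Crossing

The rule (CP 1) merges two lineages as low as possible. Our reduction uses one crossing to forbid all low merges, so that the lineages have to compete for space.

A *term* is a sequence of literals joined by $\wedge$ and $\vee$ and evaluated from left to right. A *queue formula* over $z_1,\dots,z_n$ is a conjunction of terms with the following property. Read from left to right, its positive literals are exactly $z_1,\dots,z_n$, in this order, and its negative literals are exactly $\neg z_1,\dots,\neg z_n$, in this order.

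**Lemma 6.** *Satisfiability of queue formulas is NP-hard.*

*Proof.* Take a drawn formula as in Fact 4. By repeatedly eliminating variables that occur with at most one sign, we may assume that each variable occurs with both signs. We may also assume that the clauses have distinct heights.

Draw horizontal lines that avoid all clauses, including the $x$-axis, a line above everything and a line below everything. Choose them so that each strip between consecutive lines contains at most one clause, and the two strips at the axis contain none. Introduce a new variable for each intersection of a line with a vertical segment off the axis, and for each original variable on the axis. Number the new variables line by line from the top, and from left to right within a line.

For each connected piece of the drawing within a strip, write one term. Here, $u,u_1,\dots,u_k$ are its variables on the upper line and $d,d_1,\dots,d_k$ are those on the lower line, from left to right.

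| Piece | Term |
|---|---|
| vertical segment | $\neg u\vee d$ |
| positive clause | $d_1\vee\dots\vee d_k$ |
| negative clause | $\neg u_1\vee\dots\vee\neg u_k$ |
| original variable, in the strip above the axis | $(\neg u_1\wedge\dots\wedge\neg u_k)\vee d$ |
| original variable, in the strip below the axis | $(d_1\wedge\dots\wedge d_k)\vee\neg u$ |

List the terms strip by strip from the top, and from left to right within a strip. Each new variable occurs positively once, in the strip above it, and negatively once, in the strip below it. Since the pieces do not cross, this is a queue formula.

A satisfying assignment of the original formula extends to it by copying values along the vertical segments. Conversely, the terms force truth to propagate downwards along these segments and through the axis. So each positive clause has a true original variable, and each negative clause has a false one. □

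**Construction.** Let $\Phi$ be a queue formula with literals $\ell_1,\dots,\ell_{2n}$, in reading order. Call $i$ an *and-step* if $\ell_i$ is preceded by $\wedge$ within its term, and an *or-step* otherwise. Given an assignment, let $\mathrm{out}(i)$ be the value of the prefix of the term that ends with $\ell_i$. Let $\mathrm{in}(i)$ be false if $\ell_i$ begins a term, and $\mathrm{out}(i-1)$ otherwise. Then, $\mathrm{out}(i)=\mathrm{in}(i)\wedge\ell_i$ in an and-step and $\mathrm{out}(i)=\mathrm{in}(i)\vee\ell_i$ in an or-step.

*The tree.* We build a caterpillar $T$ from the bottom, making each new leaf the sibling of everything built so far. Start with the cherry $ac$ and add $b$. Then, for $i=1,\dots,2n$, add
$$y_i,\ y_i',\ y_i'',\ x_i,$$
followed by a leaf $d_i$ if $\ell_i$ ends a term. Let $\mathrm{next}(i)$ be the leaf that follows $x_i$, which is $d_i$ or $y_{i+1}$.

The leaves $x_i$ and $d_i$ are *left* leaves if $\ell_i$ is positive and *right* leaves otherwise. The leaves $y_i,y_i',y_i''$ are on the side opposite to $x_i$.

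*The trunk.* The upper part of $N$ is a sequence of *cells*, one per step (see Figure 1). Omitting the index $i$, cell $i$ has the arcs
$$wp,\quad wq,\quad pr,\quad qr,\quad re,\quad ef,\quad qs,\quad sf,\quad fk',\quad k'k,$$
except that $pr$ and $sf$ are absent in an and-step. We draw $p$ and $e$ on the side of $x_i$, and $q$ and $s$ on the other side. A further vertex $o$ subdivides $wp$ if $\mathrm{next}(i)$ is on the side of $x_i$, and subdivides $wq$ otherwise.

Add the arcs $\rho w_{2n}$, $k_iw_{i-1}$ for $i>1$, $k_1u'$ and $u'u$, where $u'$ and $u$ are new. All of this is the *trunk*.

```
                     w
                   /   \
                  /     o --> next(i)
   x (bad)  <--  p       q
                  \     / \
                   \   /   \
                     r      s --> y''
                     |      |
   x (good) <------  e      |
                      \    /
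                        f
                        |
                        k' --> y', y''
                        |
                        k  --> y, y'
```

Figure 1: The cell of an or-step with a positive literal, where $\mathrm{next}(i)$ is a right leaf. The arcs of the cell point downwards.

*The lanes.* Each leaf is the lower end of a vertical directed path, its *lane*. From left to right, we place the lanes of the left leaves in reverse order of $T$, then those of $a,b,c$, and then those of the right leaves in the order of $T$. One arc leaves the trunk at each of the following *outlets* (two at $u$) and feeds lanes as follows.

| Outlet | Lanes fed |
|---|---|
| $u$ | $a$ and $c$ |
| $u'$ | $b$ |
| $k_i$ | $y_i$ and $y_i'$ |
| $k_i'$ | $y_i'$ and $y_i''$ |
| $s_i$ | $y_i''$ |
| $e_i$ and $p_i$ | $x_i$ |
| $o_i$ | $\mathrm{next}(i)$ |

The arcs leaving the trunk at $k_i$ and $k'_i$ each end in a new vertex that branches to the two lanes. Two arcs that feed the same lane meet in a reticulation at the top of the lane, with one exception. The lane of $x_i$ starts as two separate *strands*: an inner *good* strand from $e_i$ and an outer *bad* strand from $p_i$.

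On either side of the trunk, the bottom-to-top order of the outlets agrees with the inner-to-outer order of the lanes. So everything can be drawn downwards with just one crossing, between the arc from $u'$ to lane $b$ and the arc from $u$ to lane $c$.

*The rows.* Below all of this, we insert one horizontal *row* for each variable, with that of $z_1$ on top and that of $z_n$ at the bottom. Let $\ell_i=z_j$ and $\ell_{i'}=\neg z_j$. Row $j$ spans all lanes from that of $x_i$ to that of $x_{i'}$. We number them $1,\dots,m$ from left to right.

The row has *gates* $\gamma_0,\dots,\gamma_m$. Each gate is a single arc, which is entered at its tail and left at its head. The lanes are rerouted through the gates as follows.

- For $1<h<m$, lane $h$ branches into two arcs, which enter $\gamma_{h-1}$ and $\gamma_h$.
- The bad strand of lane $1$ enters $\gamma_0$ and its good strand enters $\gamma_1$.
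- The good strand of lane $m$ enters $\gamma_{m-1}$ and its bad strand enters $\gamma_m$.
- For each $h$, an arc from $\gamma_{h-1}$ and an arc from $\gamma_h$ meet in a reticulation, from which lane $h$ continues as a single path.

Since $\Phi$ is a queue formula, each row extends beyond the row above it on both sides. Thus, the two strands of a lane pass outside all rows above their own, and lanes $2,\dots,m-1$ are single paths when they reach a row. The rows create no crossings.

This completes $N$. It has size $O(n^2)$, its root is at the top and its leaves are at the bottom, so $N^\circ$ is single-crossing. Suppressing vertices of degree two makes it a network and does not affect the answer. We keep these vertices in the proofs.

**Lemma 7.** *Let $S$ be a subdivision of $T$ in $N$. Then,*

*(i) all branching vertices of $S$ lie in the trunk,*

*(ii) the path of $S$ to each leaf leaves the trunk at an outlet that feeds the lane of this leaf, and*

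*(iii) if $\ell_i=z_j$ and $\ell_{i'}=\neg z_j$, then the paths to $x_i$ and $x_{i'}$ do not both use good strands.*

*Proof.* (i) Let $v$ represent the parent of $a$ and $c$. Every other branching vertex is an ancestor of $v$, and no arc enters the trunk from outside. So it suffices to show that $v$ is in the trunk. Otherwise, the $v$-$a$-path and the $v$-$c$-path form a cycle with $t$, none of whose edges is crossed. This cycle separates $b$ from $\rho$ in the plane. But the $\rho$-$b$-path of $S$ is disjoint from it, a contradiction.

(ii) By (i), the paths to different leaves are disjoint outside the trunk. We show, for each row from the bottom up, that the paths through it enter it along their own lanes. By induction, they leave it along their own lanes. Being disjoint, they have the same left-to-right order when they enter it.

Suppose that both strands of lane $1$ are used. They are the two leftmost arcs entering the row. So the bad strand carries the path to the leaf $x_i$ of lane $1$, and the good strand carries the path to the leaf $x$ of lane $2$. These paths leave the trunk at $p_i$ and $e_i$, respectively, and both contain $w_i$.

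As $x$ is a left leaf or $a$, it precedes $y_i,y_i',y_i''$ in $T$. Hence, the path of $T$ from the parent of $x_i$ down to the parent of $x$ has at least five vertices. In $S$, the first of them lies at or below $w_i$ and, by (i), the last lies at or above $e_i$. However, a $w_i$-$e_i$-path has at most four vertices of outdegree two, namely $w_i$, $o_i$, $e_i$ and one of $p_i,q_i$. This is a contradiction.

The same argument applies to lane $m$. So each of the $m$ lanes brings at most one of the $m$ paths into the row. Since the order is preserved, each path enters along its own lane.

(iii) By the above, the path of lane $h$ in row $j$ uses $\gamma_{h-1}$ or $\gamma_h$, and no gate is used twice. If lane $1$ uses its good strand, it takes $\gamma_1$. Then each lane $h$ must take $\gamma_h$, so lane $m$ uses its bad strand. □

**Lemma 8.** *The network $N$ displays $T$ if and only if $\Phi$ is satisfiable.*

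*Proof.* In a subdivision of $T$, call the path from $\rho$ to the parent of the cherry the *spine*. Call the path from the spine to a leaf the *leg* of that leaf. A leaf *uses* the outlet at which its leg leaves the trunk. The legs have to start on the spine in the order given by $T$.

"⇒": Take a subdivision of $T$. By Lemma 7, the spine runs through the whole trunk to $u$, so it contains every $w_i$. A leg that uses an outlet of cell $i$ therefore starts at or below $w_i$. No outlet of a cell is used twice.

For $\ell_i=z_j$, make $z_j$ true if and only if $x_i$ uses $e_i$. By Lemma 7(iii), for every $i$, if $x_i$ uses $e_i$, then $\ell_i$ is true. We prove by induction on $i$ that

$$\text{if } \mathrm{next}(i) \text{ uses } o_i, \text{ then } \mathrm{out}(i) \text{ is true.}$$

This suffices, because each $d_i$ has to use $o_i$.

First, suppose that $y_i''$ does not use $s_i$. Then it uses $k_i'$, so $y_i'$ uses $k_i$, and $y_i$ has to use $o_{i-1}$. In particular, $\ell_i$ does not begin a term, and $\mathrm{in}(i)$ is true by induction.

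Now let $\mathrm{next}(i)$ use $o_i$, and omit the index $i$. The leg of $x$ starts below that of $\mathrm{next}(i)$, so it does not start at $w$.

- In an or-step, suppose that $x$ uses $p$ and $y''$ uses $s$. As the leg of $x$ starts below $w$, the spine passes through $p$ and avoids the branch of $w$ containing $q$ and $s$. Then the leg of $y''$ starts at $w$, above that of $x$, which is impossible. Hence, $\ell_i$ or $\mathrm{in}(i)$ is true.
- In an and-step, the spine passes through $w,q,r,e,f$. If $x$ used $p$, its leg would start at $w$. So $x$ uses $e$ and its leg starts there. If $y''$ used $s$, its leg would start at $q$, above $e$. Hence, both $\ell_i$ and $\mathrm{in}(i)$ are true.

"⇐": Take a satisfying assignment. Let $a$ and $c$ use $u$, and let $b$ use $u'$. If $\mathrm{in}(i)$ is true, let $y_i,y_i',y_i''$ use $o_{i-1},k_i,k_i'$, respectively. Otherwise, let them use $k_i,k_i',s_i$. Let each $d_i$ use $o_i$. Then, $o_i$ is used exactly if $\mathrm{out}(i)$ is true. Route cell $i$ as follows, where $o$ is not listed in the paths.

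| Case | Spine | Leg of $x$ |
|---|---|---|
| or-step, $\mathrm{in}(i)$ true | $w,p,r,e,f$ | $p$ |
| or-step, $\mathrm{in}(i)$ false, $\ell_i$ true | $w,q,s,f$ | $q,r,e$ |
| or-step, $\mathrm{out}(i)$ false | $w,q,s,f$ | $w,p$ |
| and-step, $\mathrm{out}(i)$ true | $w,q,r,e,f$ | $e$ |
| and-step, $\mathrm{out}(i)$ false | $w,q,r,e,f$ | $w,p$ |

If $y''$ uses $s$, its leg starts at $s$ in an or-step and at $q$ in an and-step. If $o$ is used, the leg of $\mathrm{next}(i)$ starts at $o$ if $o$ is on the spine, and at $w$ otherwise. In each case, the legs are disjoint and start in the required order.

A leaf $x_i$ uses its good strand only if $\ell_i$ is true. So in each row, lane $1$ or lane $m$ uses its bad strand. If lane $m$ does, route each lane $h$ with $1<h<m$ through $\gamma_h$. Otherwise, route it through $\gamma_{h-1}$. No gate is used twice, so we obtain a subdivision of $T$. □

**Theorem 3.** *TC is NP-complete, even if $T$ is a caterpillar and either one of the following is required:*

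*(a) $N^\circ$ is single-crossing;*

*(b) $N$ has a planar drawing in which all arcs point downwards and the root and all leaves but one lie on the outer face.*

*Proof.* Membership in NP is clear, and Lemmas 6 and 8 prove (a).

For (b), let $T$ start with the cherry $ab$, followed by $c$. In $N$, remove the lane of $b$ and make $b$ a child of $u$. Let $u$ also feed lane $a$, and let $u'$ feed lane $c$. The crossing disappears, and $b$ lies above the first row, between the lanes of $a$ and $c$.

Now Lemma 7(i) holds because every branching vertex is a proper ancestor of $b$ and thus lies in the trunk. The rest of Lemmas 7 and 8 carries over to the leaves with lanes, with $a$ using $u$ and $c$ using $u'$. □

Theorems 2 and 3(a) together give the classification.

**Theorem 4.** *Let $\mathcal G$ be a minor-closed class of graphs, and restrict TC to networks $N$ with $N^\circ\in\mathcal G$. If some single-crossing graph is not in $\mathcal G$, then the problem is solvable in polynomial time. Otherwise, it is NP-complete.*

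One may also classify by the underlying graph of $N$ alone. Graphs excluding a planar minor have bounded treewidth [14], so Fact 2 and Theorem 3(b) imply the following.

**Corollary 1.** *Let $\mathcal G$ be a minor-closed class of graphs, and restrict TC to networks whose underlying graph is in $\mathcal G$. If some planar graph is not in $\mathcal G$, then the problem is solvable in polynomial time. Otherwise, it is NP-complete.*

## 5 Conclusion

We located the boundary of tractability for TREE CONTAINMENT among all minor-closed classes. The tractable classes are those built from terminal planar pieces and pieces of bounded treewidth. Unless P = NP, there is no polynomial-time algorithm for bounded genus, bounded crossing number, or a bounded number of faces covering the terminals. The same holds for networks that become terminal planar after deleting one arc or one leaf.

Reticulation-visible networks exclude no minor, so the algorithms based on visibility [5, 19] are not special cases of Theorem 2. It would be interesting to find one tractable class that explains both. We also leave open whether Theorem 2 can be improved to linear time for each fixed $H$, and where the boundary lies for unrooted networks, since our reduction depends on the directions of the arcs.
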